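\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def \D {{\mathcal {D}}}
\def \N {{\mathcal {N}}}
\def \R {{\mathbb {R}}}
\def \Z {{\mathbb {Z}}}
\def \d {{\mathrm {d}}}
\def \supp {{\mathrm {supp}\,}}
\def \Id {{\mathrm {Id}}}

\begin{document}

\begin{center}
{\large Undecidability of the Dirac complement problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We study the question, posed by Ariel, Rubio and Zambon, of which Dirac
structures in a given Courant algebroid admit a Dirac complement.
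We prove that no algorithm answers it, even in the generalized tangent bundle
of a single closed manifold of dimension five, and even for Dirac structures
defined by nowhere vanishing vector fields.
We also prove that no algorithm decides whether a circle bundle over a closed
four-manifold admits a smooth foliation transverse to its fibers.
In the case of quadratic Lie algebras, where the question is decidable, we show
that every real affine variety is a retract of the variety of complements of a
Dirac structure.
\end{abstract}

\medskip

\section*{Introduction}

This paper is concerned with the existence of a Dirac structure transverse to a
given one. We shall treat mainly the generalized tangent bundle of a closed
manifold and, more briefly, the Courant algebroids over a point.

Dirac structures were introduced by Courant and Weinstein (see \cite{C}). Liu,
Weinstein and Xu \cite{LWX} proved that a pair of transverse Dirac structures
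constitutes a Lie bialgebroid whose double is the ambient Courant algebroid. A
Dirac structure with a complement that is merely Lagrangian yields a quasi-Lie
bialgebroid \cite{R}, and to find a Dirac complement is to twist it into a Lie
bialgebroid. Recently, Ariel, Rubio and Zambon \cite{ARZ} formulated the
\emph{Dirac complement problem}: in a given Courant algebroid, which Dirac
structures admit Dirac complements? They showed that, in exact Courant
algebroids, complements always exist locally. They defined a cohomology class
which obstructs their global existence, and showed that its vanishing is not
sufficient. They also observed that the Dirac structure defined by the Hopf
fibration has no complement, because this fibration has no flat connection.

We show that the problem has no effective solution. There is a closed
five-dimensional manifold, $X$, and there are Dirac structures, $L_n$, in
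$TX\oplus T^*X$, each described by a finite word that is computed from $n$, such
that the set of $n$ for which $L_n$ has a Dirac complement is not recursive
(Theorem \ref{main}). Thus no system of obstructions whose vanishing can be
tested by an algorithm is complete. Our method says nothing about manifolds
that are simply connected or of dimension at most four.

The proof passes through foliations. The flat circle bundles over a closed
surface were determined by Wood \cite{W}, following Milnor \cite{M}. Foliations
transverse to Seifert fibrations were studied by Eisenbud, Hirsch and Neumann
\cite{EHN}, and foliations transverse to flows on three-manifolds by Goodman
\cite{Go}. We prove that, over bases of dimension four or more, no computable
criterion can take the place of the Milnor--Wood inequality (Theorem
\ref{bundles}). We have not found this statement in the literature. It is not an
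instance of the Adian--Rabin theorem, since the holonomy of a flat bundle need
not be faithful. Its closest analogues are the theorems of Slobodskoi \cite{S}
and of Bridson and Wilton \cite{BW} on homomorphisms to finite groups.

Several of our ingredients are classical. The simulation of a Turing machine by
tiles is due to Wang (see \cite{B}), and the idea of opposing periodic tilings to
the absence of tilings is that of Gurevich and Koryakov \cite{GK}. That Kopell's
lemma \cite{K} turns commutation into disjointness of supports is well known,
see, e.g., \cite{KK}, and Calegari \cite{Ca} used finite presentations to impose
conditions on rotation numbers. What we add is a finitely presented group whose
smooth actions on the line produce tilings, and which acts smoothly in accordance
with any tiling that factors through a finite cyclic group, together with a way
of converting a word in this group into a Dirac structure.

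In Section \ref{section1} we recall the definitions and relate complements to
transverse foliations. Section \ref{section2} contains two lemmas on
diffeomorphisms of the line. In Section \ref{section3} we construct the group and
prove its main property (Theorem \ref{group}). Section \ref{section4} deals with
the generalized tangent bundle and with circle bundles. Finally, in Section
\ref{section5}, we show that over a point the problem is equivalent to that of
solving an arbitrary system of real polynomial equations (Theorem \ref{point}).

All manifolds, maps and foliations are of class $C^\infty$.

\section{Dirac complements}\label{section1}

\subsection{Definitions}

The \emph{generalized tangent bundle} of a manifold $X$ is the Courant algebroid
$TX\oplus T^*X$, with the symmetric bilinear form and the Dorfman bracket
\begin{equation}
\langle u+\alpha,v+\beta\rangle=\alpha(v)+\beta(u),\qquad
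[u+\alpha,v+\beta]=[u,v]+{\mathcal L}_u\beta-i_v\d\alpha .
\end{equation}
A subbundle $L$ of a Courant algebroid $E$ is \emph{Lagrangian} if $L=L^\perp$.
It is a \emph{Dirac structure} if, in addition, its space of sections is closed
under the bracket.

\begin{definition}
A \emph{Dirac complement} of a Dirac structure $L$ in $E$ is a Dirac structure
$M$ such that $E=L\oplus M$.
\end{definition}

\begin{remark}\label{para}\rm{
Let $\N$ be the endomorphism of $E$ equal to $\Id$ on $L$ and to $-\Id$ on $M$.
Then $\N$ is skew-symmetric, $\N^2=\Id$, and the Nijenhuis torsion of $\N$
vanishes. Conversely, the eigenbundles of such an endomorphism are transverse
Dirac structures \cite{Wa}. So $L$ has a Dirac complement if and only if it is an
eigenbundle of a generalized paracomplex structure.}
\end{remark}

\subsection{The Dirac structure of a vector field}

If $F\subset TX$ is an involutive subbundle, with annihilator
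$F^\circ\subset T^*X$, then $F\oplus F^\circ$ is a Dirac structure \cite{C}. When
$F$ is spanned by a nowhere vanishing vector field, $R$, we denote this Dirac
structure by $L_R$. The following lemma is the argument given in \cite{ARZ} for
the Hopf fibration.

\begin{lemma}\label{line}
The Dirac structure $L_R$ has a Dirac complement if and only if $X$ has a
foliation of codimension one transverse to $R$.
\end{lemma}

\begin{proof}
If $F'$ is the tangent bundle of such a foliation, then $F'\oplus F'^\circ$ is a
Dirac complement. Conversely, let $M$ be a Dirac complement, and let $F'$ be its
projection to $TX$. Then $\R R+F'=TX$. If $F'$ were the whole tangent space at
some point, $M$ would be the graph of a $2$-form $\omega$ at that point, and
$R+i_R\omega$ would belong to both $L_R$ and $M$. Therefore $F'$ is a subbundle
of corank one transverse to $R$. It is involutive because its local sections lift
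to sections of $M$.
\end{proof}

\section{Diffeomorphisms of the line}\label{section2}

Let $T$ be the translation $\theta\mapsto\theta+1$, and let $\D$ be the group of
increasing diffeomorphisms of $\R$ that commute with $T$. It is a convex set, and
$\D/\langle T\rangle$ is the group of orientation preserving diffeomorphisms of
$S^1=\R/\Z$. In any group, we set $[f,g]=fgf^{-1}g^{-1}$. The \emph{support} of
$f\in\D$ is the open set $\supp f$ of the points moved by $f$, and the support of
a subgroup is the union of the supports of its elements. If $f$ has a fixed
point, the components of $\supp f$ are bounded intervals.

\subsection{Commuting diffeomorphisms}

We shall use two classical results, both of which are proved in \cite{N}.

\medskip

\noindent{\bf Kopell's lemma.}
Let $f$ and $g$ be commuting increasing diffeomorphisms of class $C^2$ of a
compact interval. If $f$ has no fixed point in the interior and $g$ has one, then
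$g$ is the identity.

\medskip

\noindent{\bf H\"older's theorem.}
A group of increasing homeomorphisms that acts freely on an open interval is
abelian.

\begin{lemma}\label{disjoint}
Let $G$ be a subgroup of $\D$ generated by elements that have fixed points. If
$u\in\D$ has a fixed point and commutes with $G$, then $u$ fixes every point of
$\supp[G,G]$.
\end{lemma}

\begin{proof}
Let $I$ be a component of $\supp u$. We must show that $[G,G]$ acts trivially on
$I$. Let $g$ be one of the given generators. It permutes the components of
$\supp u$. Assume that $g(I)\neq I$. Then $I$ is contained in a component $J$ of
$\supp g$. The intervals $g(I)$ and $g^{-1}(I)$ are contained in $J$ and lie on
opposite sides of $I$, so the endpoints of $I$ belong to $J$. Now $u$ permutes
the components of $\supp g$ and fixes the endpoints of $I$. Therefore it
preserves $J$ and, by Kopell's lemma, it is the identity on $J$, which is absurd.

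Thus $G$ preserves $I$. By Kopell's lemma, applied now to $u$ on the closure of
$I$, the image of $G$ in the group of diffeomorphisms of $I$ acts freely. By
H\"older's theorem, it is abelian.
\end{proof}

\begin{remark}\label{reversible}\rm{
An element $f$ of $\D$ that is conjugate in $\D$ to $f^{-1}$ has a fixed point.
In fact, each of the conditions $f>\Id$ and $f<\Id$ is preserved by conjugation,
while inversion exchanges them.}
\end{remark}

\subsection{The translation as a product of conjugates}

If $\zeta$ is a diffeomorphism of $[0,1]$ equal to the identity near $0$ and $1$,
and $J$ is a compact interval, the \emph{copy} of $\zeta$ on $J$ is its conjugate
by the increasing affine bijection from $[0,1]$ to $J$.

\begin{lemma}\label{generation}
There exist an integer $m$ and signs $\epsilon_1,\dots,\epsilon_m$ with the
following property. For every $u\in\D$ that is not a power of $T$, there are
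elements $z,h_1,\dots,h_m$ of $\D$ such that
\begin{equation}\label{product}
\prod_{j=1}^m h_j\,[u,z]^{\epsilon_j}\,h_j^{-1}=T .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\neq\Id$ as above. Let $\gamma\in\D$ be the copy of $\zeta$ on
$[0,\frac14]$, the copy of $\zeta^{-1}$ on $[\frac12,\frac34]$, and the identity
on the rest of $[0,1]$. Let $K$ be the normal closure of $\gamma$ in $\D$. The
group $\D/\langle T\rangle$ is simple \cite{H} \cite{T}, so
$\D=K\langle T\rangle$ and $\D/K$ is abelian. Since $T$ belongs to the perfect
subgroup $\widetilde{\mathrm{PSL}}(2,\R)$ of $\D$, it belongs to $K$. Thus $T$ is
a product of conjugates of $\gamma^{\epsilon_1},\dots,\gamma^{\epsilon_m}$, for
some $m$ and some signs.

Given $u$, choose a small compact interval $J$ such that $J$ and $u(J)$ project
to disjoint arcs of $S^1$. Let $z$ be the copy of $\zeta$ on each integer
translate of $J$, and the identity elsewhere. Modulo $\Z$, the element $[u,z]$ is
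$uzu^{-1}$ on $u(J)$, $z^{-1}$ on $J$, and the identity elsewhere. There is an
orientation preserving diffeomorphism of $S^1$ that maps $[\frac12,\frac34]$
affinely onto $J$, and maps $[0,\frac14]$ onto $u(J)$ by the affine map onto $J$
followed by $u$. Its lifts conjugate $\gamma$ to $[u,z]$, whence \eqref{product}.
\end{proof}

We fix $m$ and $\epsilon_1,\dots,\epsilon_m$ once and for all.

\section{Tilings and a finitely presented group}\label{section3}

\subsection{Tilings}

Let $S$ be a finite set of \emph{colors}, and let $\mathsf H$ and $\mathsf V$ be
subsets of $S\times S$. A \emph{tiling} is a map $\sigma:\Z^2\to S$ such that
\begin{equation}
(\sigma(i,j),\sigma(i+1,j))\in\mathsf H\quad\mathrm{and}\quad
(\sigma(i,j),\sigma(i,j+1))\in\mathsf V ,
\end{equation}
for all $i,j$. It \emph{contains} the word $s_0s_1\cdots s_n$ if
$\sigma(i,0)=s_i$ for $0\le i\le n$. We call it \emph{cyclic} if
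$\sigma(i,j)=\bar\sigma(j-\kappa i)$, for some integer $\kappa$ and some periodic
map $\bar\sigma:\Z\to S$.

Two disjoint sets of integers are \emph{recursively inseparable} if no recursive
set contains one of them and is disjoint from the other. There is a deterministic
Turing machine for which the set $A$ of accepted integers and the set $A'$ of
rejected integers are recursively inseparable \cite[Chapter 7]{Ro}. Accepting and
rejecting are two halting states, and on the other inputs the machine does not
halt. We fix such a machine, with the following usual normalizations. The cells
of its tape are numbered $1,2,\dots$. It starts on cell $1$, in a non-halting
state $q_0$, with the word $\triangleright 1^n$ followed by blanks $\sqcup$. It
never writes a blank, it never moves to the left of cell $1$, and it accepts only
when on cell~$1$.

\begin{proposition}\label{tiling}
There exist $S$, $\mathsf H$, $\mathsf V$ and a computable sequence of words
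$p_n\in S^{n+1}$ such that

\noindent (i) if $n\in A$, some cyclic tiling contains $p_n$,

\noindent (ii) if $n\in A'$, no tiling contains $p_n$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the alphabet consisting of a \emph{wall} $\#$, of the tape
symbols, and of the \emph{heads}, i.e., the pairs formed by a state and a tape
symbol. One step of the machine is described by a partial map
$\delta:\Sigma^3\to\Sigma$, which gives the new content of a cell in terms of the
contents of that cell and of its two neighbors. When the middle letter is a wall,
the value is a wall. Otherwise $\delta$ is the usual local rule, a neighboring
wall being inert. It is left undefined when the middle letter is a head that has
halted or is about to move onto a wall, and when the triple contains two heads.

Consider the arrays $\alpha:\Z^2\to\Sigma$, with a mark $e_j\in\{0,1\}$ on each
row, that obey the following rules.

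\smallskip
\noindent (a) The right neighbor of $\sqcup$ is $\sqcup$ or $\#$.

\noindent (b) If $e_j=1$, the right neighbor of each wall of row $j$ is a head in
the accepting state.

\noindent (c) If $e_j=0$, then, for all $i$,
$\delta(\alpha(i-1,j),\alpha(i,j),\alpha(i+1,j))$ is defined and is equal to
$\alpha(i,j+1)$.
\smallskip

Set $S=\Sigma^3\times\{0,1\}$ and
$\sigma(i,j)=(\alpha(i-1,j),\alpha(i,j),\alpha(i+1,j),e_j)$. Let $\mathsf H$
consist of the pairs of colors that overlap correctly, have the same mark, and
obey (a) and (b). Let $\mathsf V$ consist of the pairs that obey (c). Then the
marked arrays correspond to the tilings. Let $p_n$ be the sequence of the $n+1$
consecutive triples of the word
\begin{equation}\label{initial}
\#\ (q_0,\triangleright)\ 1^n\ \sqcup ,
\end{equation}
each with the mark $0$.

Assume that the machine accepts $n$ at time $\kappa-1$, and let $N\geq n+3$ be so
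large that it never reaches cell $N-1$. For $0\le j<\kappa$, let row $j$ be the
$N$-periodic repetition of a wall followed by the first $N-1$ cells of the
configuration at time $j$. Among these rows, give the mark $1$ to the last one
only. Extend the marked array so that it is invariant under the translation by
$(1,\kappa)$. The rules hold, since nothing is required of the row that follows a
row marked $1$. The tiling thus obtained is invariant under $(N,0)$ and
$(1,\kappa)$, which generate the kernel of the homomorphism
$(i,j)\mapsto j-\kappa i$ from $\Z^2$ to $\Z/N\kappa\Z$. Therefore it is cyclic,
and so are its translates, one of which contains $p_n$.

Assume now that the machine rejects $n$, and that row $0$ of a marked array
contains \eqref{initial}. By (a), this word is followed by blanks up to the next
wall, or indefinitely if there is none. We claim that this segment of row $j$ is
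the configuration at time $j$, with the walls in the same places. If this is true
for $j$, then $e_j=0$ by (b), because the machine is not in the accepting state,
and by (c) it is true for $j+1$. At the time when the machine rejects, $\delta$
is undefined at the head, which contradicts (c).
\end{proof}

\subsection{The group $\Gamma$}

Let $\Gamma$ be the group with generators
$$a,\ b,\ z,\ h_1,\dots,h_m,\qquad x_s,\ y_s,\ k_s\quad(s\in S),$$
and the relations below. We write $P_s$ for the subgroup generated by $x_s$ and
$y_s$, and we set $x=\prod_{s\in S}x_s$ and $y=\prod_{s\in S}y_s$.

\medskip

\noindent($R_1$) $a$ commutes with $b$.

\noindent($R_2$) $k_sx_sk_s^{-1}=x_s^{-1}$ and $k_sy_sk_s^{-1}=y_s^{-1}$.

\noindent($R_3$) $P_s$ commutes with $P_{s'}$ when $s\neq s'$.

\noindent($R_4$) $x$ and $y$ commute with $a$ and $b$.

\noindent($R_5$) $P_s$ commutes with $a^{-1}P_{s'}a$ when
$(s,s')\notin\mathsf H$, and with $b^{-1}P_{s'}b$ when $(s,s')\notin\mathsf V$.

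\medskip

These amount to finitely many relations among the generators. If
$p_n=s_0s_1\cdots s_n$, we define
\begin{equation}\label{words}
c_0=[x_{s_0},y_{s_0}],\qquad c_i=[c_{i-1},\,a^{-i}x_{s_i}a^i]\quad(1\le i\le n),
\end{equation}
and we set $u_n=c_n$ and
\begin{equation}
w_n=\prod_{j=1}^m h_j\,[u_n,z]^{\epsilon_j}\,h_j^{-1}.
\end{equation}
The group $\Gamma$ does not depend on $n$, and the words $w_n$ are computable
from~$n$.

\subsection{The actions of $\Gamma$ on the line}

\begin{theorem}\label{group}
(i) If $n\in A$, there is a homomorphism $\rho:\Gamma\to\D$ such that
$\rho(w_n)=T$.

\noindent (ii) If $n\in A'$, then $\rho(w_n)=\Id$ for every homomorphism
$\rho:\Gamma\to\D$.
\end{theorem}

\begin{proof}
We denote the elements of $\Gamma$ and their images by the same letters.

\smallskip

\noindent (i) Let $\sigma(i,j)=\bar\sigma(j-\kappa i)$ be a cyclic tiling that
contains $p_n$, and let $\nu$ be a period of $\bar\sigma$. For $l\in\Z$, we give
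the \emph{cell} $C_l=[l/\nu,(l+1)/\nu]$ the color $\bar\sigma(l)$. Set
$$a(\theta)=\theta-\kappa/\nu,\qquad b(\theta)=\theta+1/\nu .$$
Then ($R_1$) holds, and the cell $a^ib^j(C_0)$ has the color $\sigma(i,j)$.

Choose diffeomorphisms $\xi$ and $\eta\neq\Id$ of $[0,1]$, equal to the identity
near the endpoints, such that $\eta$ is supported in an interval $J$ whose images
$\xi^j(J)$, $j\geq0$, are pairwise disjoint. Let $x_s$ be the copy of $\xi$ on
the left half of each cell of color $s$, the copy of $\xi^{-1}$ on the right
half, and the identity on the other cells. Define $y_s$ in the same way from
$\eta$. These elements belong to $\D$. Relations ($R_3$) and ($R_5$) hold because
the subgroups involved have disjoint supports, and ($R_4$) holds because $x$ and
$y$ act in the same way on all cells.

If the color $s$ does not occur, let $k_s=\Id$. Otherwise, remove a small
neighborhood of the endpoints from each half-cell of color $s$. We obtain an
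increasing periodic sequence of disjoint compact intervals of equal length, which
contain the support of $P_s$. Let $k_s\in\D$ map each of them to the next one by
a translation. Since left and right halves alternate in this sequence, ($R_2$)
holds.

Because $a^i(C_0)$ has the color $s_i$, the restriction of $u_n$ to the left half
of $C_0$ is the copy of $[\cdots[[\xi,\eta],\xi],\dots,\xi]$. By induction, each
of these iterated commutators is supported in $\bigcup_{j\geq0}\xi^j(J)$ and
coincides with $\eta^{-1}$ on $J$. So $u_n\neq\Id$. Since $u_n$ fixes $0$, it is
not a power of $T$. The generators $z,h_1,\dots,h_m$ do not occur in the
relations, and by Lemma \ref{generation} we can choose them so that $w_n=T$.

\smallskip

\noindent (ii) Let $\rho$ be arbitrary. By ($R_2$) and Remark \ref{reversible},
each $x_s$ and each $y_s$ has a fixed point. Set
$$W_s=\supp[P_s,P_s],\qquad W=\bigcup_{s\in S}W_s .$$
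The set $W_s$ is invariant under $P_s$. By ($R_3$) and Lemma \ref{disjoint}, it
is fixed pointwise by $P_{s'}$ for $s'\neq s$. Consequently the sets $W_s$ are
pairwise disjoint, $W$ is invariant under every $P_s$, and
\begin{equation}\label{restriction}
x=x_s\quad\mathrm{and}\quad y=y_s\quad\mathrm{on}\ W_s .
\end{equation}
Let $P$ be the subgroup generated by $x$ and $y$. If $f$ belongs to the
commutator subgroup of the free group on two generators, then
$f(x,y)=\prod_sf(x_s,y_s)$, and the factors have disjoint supports. Hence
$W=\supp[P,P]$. By ($R_4$), $W$ is invariant under $a$ and $b$.

For $\theta\in W$, let $\sigma_\theta(i,j)$ be the color $s$ such that
$a^ib^j(\theta)\in W_s$. We claim that $\sigma_\theta$ is a tiling. Assume that
$\theta'\in W_s$ and $a(\theta')\in W_{s'}$. If $(s,s')$ were not in $\mathsf H$,
then, by ($R_5$) and Lemma \ref{disjoint}, $a^{-1}x_{s'}a$ and $a^{-1}y_{s'}a$
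would fix $\theta'$. The point $a(\theta')$ would be fixed by $P_{s'}$, although
it belongs to $W_{s'}$. The same argument applies to $b$ and $\mathsf V$, and the
claim follows from ($R_1$).

The group $P$ preserves each $W_s$ and commutes with $a$ and $b$. Therefore
$\sigma_\theta$ depends only on the orbit $\Omega=P\theta$. By
\eqref{restriction} and ($R_4$), the element $a^{-i}x_sa^i$ acts on $\Omega$ as
$x$ if $\sigma_\theta(i,0)=s$, and as the identity otherwise. Similarly $y_s$
acts on $\Omega$ as $y$ or as the identity. In particular, all the entries of the
iterated commutator \eqref{words} preserve $\Omega$. If $n\in A'$, Proposition
\ref{tiling} shows that $\sigma_\theta(i,0)\neq s_i$ for some $i$ with
$0\le i\le n$. One of the entries then acts trivially on $\Omega$, and so does
$u_n$. Thus $u_n$ is the identity on $W$.

The complement of $W$ is also preserved by all the entries, and $c_0$ acts
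trivially on it. Therefore $u_n=\Id$, whence $w_n=\Id$.
\end{proof}

\section{The case of the generalized tangent bundle}\label{section4}

Let $d\geq5$. Every finitely presented group is the fundamental group of a closed
oriented manifold of any given dimension at least four. We fix such a manifold,
$B$, of dimension $d-1$, with $\pi_1(B)=\Gamma$, and we set
$$X=B\times S^1 .$$
We denote by $\theta$ the coordinate on $S^1=\R/\Z$.

\subsection{The Dirac structure of a word}

Let $w$ be a word in the generators of $\Gamma$. Represent it by an embedded loop
in $B$, with a tubular neighborhood $S^1\times D_2$, where $D_r$ is the closed
ball of radius $r$ in $\R^{d-2}$. We denote the points of this tube by $(t,q)$,
with $t\in\R/\Z$. Fix a function $\chi(q)$ with values in $[0,1]$, with compact
support in the interior of $D_1$, and such that $\chi(0)=1$. The vector field
\begin{equation}\label{field}
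R_w=(1-\chi)\,\frac{\partial}{\partial\theta}-\chi\,\frac{\partial}{\partial t}
\end{equation}
is equal to $\partial/\partial\theta$ outside the tube, and it vanishes nowhere
on $X$. We denote by $L(w)$ the Dirac structure $L_{R_w}$ in $TX\oplus T^*X$.
Nothing in what follows depends on the choice of the loop, of the tube or of
$\chi$.

Let $B'$ be the complement in $B$ of the interior of $S^1\times D_1$. Since the
loop has codimension at least three, $\pi_1(B')=\Gamma$. If $|q_0|=1$, the loop
$S^1\times\{q_0\}$ represents the conjugacy class of $w$ in $\pi_1(B')$.

\subsection{Holonomy}

Let $Y$ be a connected manifold. A foliation of codimension one of $Y\times S^1$
transverse to the fibers lifts to $Y\times\R$, and its holonomy is a homomorphism
from $\pi_1(Y)$ to $\D$, loops being composed in the same order as maps. Up to
conjugation, every homomorphism $\rho$ is obtained in this way. In fact, $T$ acts
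on the fibers of the flat bundle $\widetilde Y\times_\rho\R$. Because $\D$ is
convex, the local trivializations that commute with $T$ can be glued, by a
partition of unity, into a global one.

\begin{lemma}\label{straight}
If $\rho(w)=T$ for some homomorphism $\rho:\Gamma\to\D$, then $X$ has a foliation
transverse to the fibers which is defined by the $1$-form $\d\theta-\d t$ over a
neighborhood of $S^1\times D_1$.
\end{lemma}

\begin{proof}
Start from a foliation with holonomy $\rho$. Its lift to
$\R\times D_2\times\R$ has a unique first integral $\Phi(t,q,\theta)$ such that
$\Phi(0,0,\theta)=\theta$, and $\Phi(t,q,\cdot)\in\D$ for all $(t,q)$. Since the
holonomy along the loop is $T$, we have
$\Phi(t+1,q,\theta+1)=\Phi(t,q,\theta)$. Hence $\Phi+t$ is $1$-periodic in $t$.
Let $\lambda(q)\in[0,1]$ be equal to $1$ near $D_1$ and to $0$ near
$\partial D_2$. The formula
$$\theta'=\lambda\,(\Phi+t)+(1-\lambda)\,\theta$$
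defines a fiber preserving diffeomorphism of $X$, equal to the identity outside
the tube. Where $\lambda=1$, it maps the leaves to the level sets of $\theta'-t$.
\end{proof}

\begin{proposition}\label{criterion}
(i) If $\rho(w)=T$ for some homomorphism $\rho:\Gamma\to\D$, then $L(w)$ has a
Dirac complement.

\noindent (ii) If $\rho(w)=\Id$ for every homomorphism $\rho:\Gamma\to\D$, then
$L(w)$ has no Dirac complement.
\end{proposition}

\begin{proof}
We use Lemma \ref{line}. Since $(\d\theta-\d t)(R_w)=1$, the foliation of Lemma
\ref{straight} is transverse to $R_w$, which proves (i).

Assume that a foliation $\mathcal F$ is transverse to $R_w$. Over $B'$ it is
transverse to the fibers, and its holonomy is a homomorphism from $\Gamma$ to
$\D$. Let $|q_0|=1$, and consider the tori
$$\Sigma_r=S^1\times\{rq_0\}\times S^1,\qquad 0\le r\le1 .$$
The field $R_w$ is tangent to each of them, so $\mathcal F$ induces a foliation
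by curves on each of them. Under the hypothesis of (ii), the holonomy along
$S^1\times\{q_0\}$ is the identity of $\R$. The leaves in $\Sigma_1$ are
therefore closed curves on which $\d\theta$ has integral zero.

On the union of the tori, there is a unique function $f$ such that
$\partial/\partial r+fR_w$ is tangent to $\mathcal F$. The flow of this field is
an isotopy that carries $\Sigma_0$ to $\Sigma_1$ and leaves to leaves. So
$\Sigma_0$ contains a closed leaf on which $\d\theta$ has integral zero. But this
leaf is transverse to $R_w=-\partial/\partial t$, so $\d\theta$ vanishes nowhere
on it. This contradiction proves (ii).
\end{proof}

\subsection{Undecidability}

We can now prove our main result.

\begin{theorem}\label{main}
For each $d\geq5$, let $X$ be the closed $d$-dimensional manifold defined above.
The set of integers $n$ for which the Dirac structure $L_n=L(w_n)$ in
$TX\oplus T^*X$ has a Dirac complement is not recursive. In particular, no
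algorithm decides, given a word $w$, whether $L(w)$ has a Dirac complement.
\end{theorem}

\begin{proof}
By Theorem \ref{group} and Proposition \ref{criterion}, this set contains $A$ and
is disjoint from $A'$. These two sets are recursively inseparable, and the words
$w_n$ are computable from $n$.
\end{proof}

In view of Lemma \ref{line}, of Remark \ref{para} and of \cite{LWX} \cite{R}, we
obtain,

\begin{corollary}
Each of the following properties of a word $w$ is undecidable.

\noindent (i) The vector field $R_w$ on $X$ admits a transverse foliation.

\noindent (ii) $L(w)$ is an eigenbundle of a generalized paracomplex structure on
$X$.

\noindent (iii) The quasi-Lie bialgebroid defined by $L(w)$ and a Lagrangian
complement can be twisted into a Lie bialgebroid.
\end{corollary}

\subsection{Flat circle bundles}

We call a circle bundle \emph{flat} if its total space has a foliation of
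codimension one transverse to the fibers. By Lemma \ref{line}, a principal circle
bundle is flat if and only if the Dirac structure defined by its fibers has a
Dirac complement.

\begin{theorem}\label{bundles}
For each $d\geq5$, no algorithm decides whether a principal circle bundle over a
closed oriented manifold of dimension $d-1$, given by a handle decomposition and
an integral $2$-cocycle, is flat.
\end{theorem}

\begin{proof}
Take for $B$ the boundary of a $d$-dimensional handlebody with one $1$-handle for
each generator of $\Gamma$ and one $2$-handle for each relation. Attach a further
$2$-handle along $w_n$. The new boundary is
$$B_n=B'\cup(D^2\times S^{d-3}).$$
Let $X_n\to B_n$ be obtained from the trivial circle bundles over the two pieces,
with fiber coordinates $\theta$ and $\varphi$, by the identification
$\varphi=\theta-t$. Its Euler class is represented, up to sign, by the cochain
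dual to the new handle. These data are computable from $n$.

If $n\in A$, the foliation over $B'$ given by Theorem \ref{group} and Lemma
\ref{straight} extends to the second piece as the foliation $\d\varphi=0$. So
$X_n$ is flat. Conversely, assume that $X_n$ is flat. The holonomy along the
boundary of $D^2\times\{q_0\}$ is the identity of $\R$ in the coordinate
$\varphi$, and therefore it is $T$ in the coordinate $\theta$. The holonomy over
$B'$ is thus a homomorphism $\rho:\Gamma\to\D$ such that $\rho(w_n)=T$, and
$n\notin A'$ by Theorem \ref{group}. We conclude as in the proof of Theorem
\ref{main}.
\end{proof}

\section{The case of quadratic Lie algebras}\label{section5}

A Courant algebroid over a point is a quadratic Lie algebra, and its Dirac
structures are the Lagrangian subalgebras. The Lagrangian complements of $L$ form
an affine space, in which the Dirac complements form an algebraic subset,
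$\mathcal C(L)$. When the structure constants are rational, Tarski's theorem
therefore decides whether $\mathcal C(L)$ is empty. We shall show that the
equations which occur are as general as they can be.

\subsection{The Lie algebra of a $3$-form}

Let $U$ be a real vector space of finite dimension, and let $\Theta$ be a
$3$-form on $U$. With its canonical symmetric bilinear form and the bracket
\begin{equation}
[u+\alpha,u'+\alpha']=\Theta(u,u',\cdot),
\end{equation}
the space $U\oplus U^*$ is a two-step nilpotent quadratic Lie algebra. A
Lagrangian subspace is a Dirac structure if and only if $\Theta$ vanishes on its
projection to $U$.

\subsection{The variety of complements}

\begin{theorem}\label{point}
For every real algebraic set $Y\subset\R^n$, there is a Dirac structure $L$ in a
two-step nilpotent quadratic Lie algebra, and there are polynomial maps
$\pi:\mathcal C(L)\to Y$ and $\iota:Y\to\mathcal C(L)$, such that
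$\pi\circ\iota=\Id$. In particular, $L$ has a Dirac complement if and only if $Y$
is not empty.
\end{theorem}

\begin{proof}
After introducing new variables for monomials, we can assume that $Y$ is defined
by equations $\sum_{i,j=0}^n q^k_{ij}\,t_it_j=0$, where $t_0=1$. Let $V$ be a
vector space with basis $v_0,\dots,v_n,v'_0,\dots,v'_n$. The bivectors
\begin{equation}\label{bivector}
\omega=\sum_{i,j}\mu_{ij}\,v_i\wedge v'_j,\quad\mathrm{with}\quad
\mu_{ij}=\mu_{ji},\quad\mu_{00}=1,\quad\sum_{i,j}q^k_{ij}\mu_{ij}=0,
\end{equation}
are the solutions of a system of affine equations. We write it as
$\beta(\omega)=c$, where $\beta:\wedge^2V\to Z$ is a linear map and $c\in Z$. If
such a bivector is decomposable, then $\omega\wedge\omega=0$, so the
$2\times2$ minors of $(\mu_{ij})$ vanish. In this case
$\mu_{ij}=\mu_{0i}\mu_{0j}$ and $(\mu_{01},\dots,\mu_{0n})\in Y$.

Set $Q=Z^*\oplus\R e\oplus\R f$ and $U=V\oplus Q$. Let $\Theta$ be the $3$-form
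on $U$ whose only non-zero components are
\begin{equation}
\Theta(v,v',\zeta)=\langle\zeta,\beta(v\wedge v')\rangle,\qquad
\Theta(e,f,\zeta)=-\langle\zeta,c\rangle,
\end{equation}
for $v,v'\in V$ and $\zeta\in Z^*$. Since $\Theta$ vanishes on $V$, the subspace
$L=V\oplus V^\circ$ is a Dirac structure. For all $p,q,v\in V$,
\begin{equation}\label{key}
\Theta(e+p,f+q,\zeta+v)=\langle\zeta,\beta(p\wedge q)-c\rangle .
\end{equation}

A Dirac complement $M$ is the graph of a linear map from $Q\oplus Q^\circ$ to
$L$. The elements of $M$ above $e$, $f$ and $\zeta$ have projections to $U$ of
the form $e+p$, $f+q$ and $\zeta+v$, where $p$ and $q$ depend linearly on that
map. By \eqref{key}, $\beta(p\wedge q)=c$. We define $\pi(M)$ to be the point of
$Y$ associated with the decomposable bivector $p\wedge q$.

Conversely, for $t\in Y$, set $p=\sum t_iv_i$ and $q=\sum t_iv'_i$. Then
$p\wedge q$ satisfies \eqref{bivector}. The form $\Theta$ vanishes whenever two
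of its arguments belong to $Z^*$. By \eqref{key}, it therefore vanishes on
$$F=Z^*\oplus\R(e+p)\oplus\R(f+q),$$
which is a complement of $V$ in $U$. Thus $\iota(t)=F\oplus F^\circ$ is a Dirac
complement of $L$. It depends polynomially on $t$, and $\pi(\iota(t))=t$.
\end{proof}

\end{document}
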